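\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title{Slowdown and scaling limits for self-repelling walks with dominant second-neighbour repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Erschler--T\'oth--Werner walk on $\Z$, which is repelled with strength $b$ by its local time on the two nearest edges and with strength $a$ by its local time on the next two. For $a>b\ge0$, Erschler, T\'oth and Werner [\textit{Probability in Complex Physical Systems} (2012)] asked whether there is a slow phase, in which the walk builds its own traps and has no continuous scaling limit. Our method is to construct finite patterns of local time that make the walk behave like a rotor walk.

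For $b=0$ we answer the question affirmatively. Almost surely the range at large times $n$ lies between $c\log^*n$ and $\exp(C\log^*n)$, and there is no continuous scaling limit. For small $b>0$ the range is at most $n^{C/\log(a/b)}$.

For all $a>b>0$, apart from an explicit sequence of ratios $b/a$, we prove that every scaling limit has monotone paths. A continuous one can only be, up to a random sign, a linear function or the inverse of a stable subordinator. In particular, these walks do not converge to the true self-repelling motion.
\end{abstract}

\smallskip
\noindent\textbf{AMS 2020 subject classification:} 60K35, 60G50, 60F17

\medskip
\noindent\textit{Key words and phrases:} self-repelling walk, slow phase, trapping, scaling limit, true self-repelling motion, rotor walk

\section{Introduction}

We label the edge $\{i-1,i\}$ of $\Z$ by the integer $i$, so that the site $x$ lies between the edges $x$ and $x+1$. Two edges are \textit{neighbours} if their labels differ by one. For a nearest-neighbour walk $(X_n)_{n\ge0}$ with $X_0=0$, put
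\[
M_n(i)=\sum_{k=1}^n 1_{\{\{X_{k-1},X_k\}=\{i-1,i\}\}},\qquad R_n=\max_{k\le n}|X_k|.
\]
We call $M_n(i)$ the \textit{local time} of the edge $i$, and drop the subscript when the time is clear.

We write $\log^*n$ for the number of times that the logarithm must be applied to $n$ to obtain a value at most $1$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

\subsection{Self-repelling walk with second-neighbour interaction}

Let $a$ and $b$ be real parameters. The walk introduced in \cite{ETW1} looks at four edges around its position:
\begin{itemize}
\item[(i)] each past crossing of an edge incident to the current site pushes the walk away from that edge with strength $b$;
\item[(ii)] each past crossing of the next edge on either side pushes it away with strength $a$.
\end{itemize}
Precisely, when $X_n=x$ we set
\[
D_n=a\big(M_n(x-1)-M_n(x+2)\big)+b\big(M_n(x)-M_n(x+1)\big),
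\]
and
\begin{equation}\label{rule}
\PP(X_{n+1}=x\pm1\mid X_0,\dots,X_n)=\frac{e^{\pm D_n}}{e^{D_n}+e^{-D_n}}.
\end{equation}
The walks $X$ and $-X$ have the same law. All our results concern the region $a>b\ge0$.

\subsection{Scaling limits}

Given positive numbers $A_n\to\infty$, let $Z^n_t=X_{\lfloor nt\rfloor}/A_n$ for $t\ge0$. A c\`adl\`ag process $Z$ is a \textit{scaling limit} of the walk if, for some such $(A_n)$, the processes $Z^n$ converge in law to $Z$ in the topology of convergence in Lebesgue measure on bounded intervals. This topology is weaker than the Skorokhod topologies.

We call $Z$ a \textit{continuous scaling limit} if the convergence holds in the locally uniform topology and $\PP(Z\not\equiv0)>0$. Its paths are then continuous and start at $0$.

\subsection{Main results}

\subsubsection{Growth of the range}

Our first result shows that a purely repulsive interaction can slow the walk down drastically.

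\begin{theorem}\label{slow}
Let $a>0$. There exist $b_0\in(0,a)$ and $C<\infty$, depending only on $a$, and for each $b\in[0,b_0]$ a constant $c>0$, such that almost surely the following holds for all large $n$.
\begin{itemize}
\item[(a)] If $b=0$, then \ $c\log^*n\le R_n\le \exp(C\log^*n)$.
\item[(b)] If $0<b\le b_0$, then \ $c\log n\le R_n\le n^{C/\log(a/b)}$.
\end{itemize}
\end{theorem}

Thus for $b=0$ the range grows more slowly than every iterate of the logarithm, and the walk is subdiffusive on a non-empty open set of parameters.

\begin{cor}\label{nolimit}
If $a>0$ and $b=0$, the walk has no continuous scaling limit.
\end{cor}

Let us place these statements in the phase diagram of \cite{ETW1}, taking $b>0$ to begin with. For $a=0$ one obtains the ``true'' self-avoiding walk with bond repulsion. T\'oth \cite{T} proved that it moves on the scale $n^{2/3}$, and Kosygina and Peterson \cite{KP} proved that it converges to the true self-repelling motion of T\'oth and Werner \cite{TW}. The same limit is conjectured in \cite{ETW1} for $-b/3<a\le b$. The endpoint $a=b$ is the model with site repulsion of Amit, Parisi and Peliti \cite{APP}. For $a<-b/3$ the walk can get stuck on a finite interval, as shown by Erschler, T\'oth and Werner \cite{ETW2}, and Kious \cite{K} proved almost sure localization results.

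The region $a>b\ge0$ is the subject of \cite[Section 2.3]{ETW1}, entitled ``The slow phase?''. It is observed there that, for $b=0$, two edges of local time $N$ at distance four can confine the walk between them for a time exponential in $N$. This leads to the prediction that the walk slows down and has no scaling limit with continuous paths. That trapping mechanism is the basic ingredient of our constructions. We know of no earlier non-trivial upper bound on the range, and no earlier result on scaling limits, in this region. Self-trapping of a different, planar, self-repelling walk was observed numerically by Grassberger \cite{G}.

\subsubsection{Classification of scaling limits}

For general $a>b>0$ we assume that
\begin{equation}\label{nonres}
\frac ba\notin\Big\{2\cos\frac{\pi}{q}-1:\ q=5,7,9,\dots\Big\}.
\end{equation}
The excluded ratios increase from $(\sqrt5-1)/2$ to $1$. Our main result for general parameters is the following.

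\begin{theorem}\label{limits}
Let $a>b>0$ satisfy (\ref{nonres}).
\begin{itemize}
\item[(a)] Every scaling limit of the walk almost surely has monotone paths.
\item[(b)] Every continuous scaling limit has the law of $(\varsigma\, Y_t)_{t\ge0}$. Here $Y_t=\inf\{x:S_x>t\}$ for a subordinator $S$ with Laplace exponent $\lambda\mapsto c\lambda^\nu$, for some $c>0$ and $\nu\in(0,1]$, and $\varsigma$ is an independent symmetric random variable with values in $\{-1,0,1\}$.
\end{itemize}
\end{theorem}

There is no condition on the size of $a$ and $b$, and $b/a$ may be arbitrarily close to $1$. The true self-repelling motion is not monotone, so its conjectured domain of attraction cannot be extended across the line $a=b$. The processes in (b) are those that arise from transient random walks in random environment on $\Z$, see Kesten, Kozlov and Spitzer \cite{KKS}.

The proof also shows that the walk rarely travels between distant regions.

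\begin{cor}\label{logedges}
Let $a>b>0$ satisfy (\ref{nonres}). Almost surely, the edges $i$ such that
\[
M_n(i)\le 1+\frac{\log n}{\log(a/b)}\quad\text{for all }n\ge1
\]
have positive lower density in each half-line.
\end{cor}

\begin{remark}
\begin{itemize}
\item[(a)] Corollary \ref{nolimit} establishes the prediction of \cite{ETW1} in the case for which its heuristic was given. For $b>0$ we fall short of the full prediction in two respects. We do not rule out the monotone limits in Theorem \ref{limits} (b), although Theorem \ref{slow} forces $\nu\le C/\log(a/b)$ when $b\le b_0$. We also do not treat the ratios excluded by (\ref{nonres}), a condition used only in Lemma \ref{profile}.
\item[(b)] We do not decide whether the walk is recurrent. The patterns constructed below create a permanent difference between the numbers of crossings on their two sides. We see no symmetry that would make such differences cancel on average, so transience, and with it a monotone limit, may really occur for some parameters.
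\end{itemize}
\end{remark}

\subsubsection{Strategy of the proof}

Suppose that on some interval the local time is large on every second edge and small in between. The walk then oscillates on one large edge until its local time reaches an explicit increasing function $\Psi$ of the smaller of the two adjacent large values, and leaves towards that smaller value. This resembles the update rule of Korf's real-time search \cite{Ko}. As a result the exits from each large edge follow a prescribed order, as in the rotor walk of Priezzhev, Dhar, Dhar and Krishnamurthy \cite{PDDK}. We can program this order by choosing the initial local times.

For Theorem \ref{slow} we program a block of length of order $K$ to send the walk back towards its centre. This costs a probability $e^{-CK}$, and the walk cannot escape before $\Psi$ has been iterated $2K$ times.

For Theorem \ref{limits} we build a pattern, called a gate, which survives whatever the walk does outside it. The two sides of a gate evolve autonomously. The gate only determines how their excursions are interlaced, and it gives the right side a lead of $w$ excursions, with $w$ uniform on $\{1,\dots,W\}$. The time spent on the right is at least exponential in the number of excursions. Hence, on a typical time scale, only boundedly many values of $w$ allow the walk to backtrack macroscopically through the gate. We then let $W\to\infty$.

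Section \ref{s:slow} proves Theorem \ref{slow}. The traps are analysed in Subsection \ref{s:trapfin} and used in Subsection \ref{s:trapinf}. Section \ref{s:limits} proves Theorem \ref{limits}. The gates are analysed in Subsection \ref{s:gatefin} and used in Subsection \ref{s:gateinf}. Three elementary lemmas are collected in the Appendix.

\section{Slowdown for weak nearest-edge repulsion}\label{s:slow}

We first describe the walk inside a suitably prepared finite block, and then look for such blocks on the whole line.

\subsection{Analysis on finite blocks}\label{s:trapfin}

We construct the walk from stacks of instructions, in the manner of Diaconis and Fulton \cite{DF}. Let $\xi(x,k)$, $x\in\Z$, $k\ge0$, be independent random variables with $\PP(\xi(x,k)<y)=(1+e^{-2y})^{-1}$. When $X_n=x$, call $k=M_n(x)+M_n(x+1)$ the \textit{index} of the visit, and let the walk step right if and only if $\xi(x,k)<D_n$. Successive visits to $x$ have the indices $1,3,5,\dots$ if $x\ne0$, and $0,2,4,\dots$ if $x=0$. No variable is used twice, so the walk has the law (\ref{rule}).

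The rule has a form that does not distinguish left from right. Let $o',e,o,e'$ be four consecutive edges, listed in either direction, and let the walk be at the common endpoint of $e$ and $o$. It crosses $o$ if
\begin{equation}\label{step}
\zeta>a\big(M(e')-M(o')\big)+b\big(M(o)-M(e)\big),
\end{equation}
and it crosses $e$ if the opposite strict inequality holds. Here $\zeta=\xi(x,k)$ if $o$ is on the left of the walk, and $\zeta=-\xi(x,k)$ otherwise.

We say that a site $x>0$ is \textit{regular from} $k_0$ if
\begin{itemize}
\item[(R1)] $|\xi(x,k)|\le\frac12\log k+\sqrt{\log k}$ for all $k\ge k_0$;
\item[(R2)] for every integer $h\ge k_0$ and each choice of sign, there is an odd $k\in[h,h+h/\log^2h]$ with $\pm\xi(x,k)\ge\frac12\log k-\sqrt{\log k}$.
\end{itemize}
By Lemma \ref{stacks} (a), this has probability at least $1/2$ when $k_0$ is large.

We can also steer the walk along a given path. Let $\gamma$ be a finite nearest-neighbour path which starts at its leftmost site $x>0$ and crosses no edge more than $U$ times, where $U\ge1$. Suppose that the walk follows $\gamma$ from its first visit to $x$. The indices that it uses are then determined by $\gamma$. At sites other than $x$ we have $|D_n|\le2aU$. At $x$, where all the steps are to the right, we have $D_n\ge-2aU$. Let $G(\gamma,U)$ be the event that
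\begin{itemize}
\item each variable corresponding to a right step of $\gamma$ is less than $-4aU$, and each variable corresponding to a left step is greater than $4aU$;
\item each site of $\gamma$ is regular from the first odd index that $\gamma$ does not use there.
\end{itemize}
This is an intersection of independent events, one for each site of $\gamma$. On $G(\gamma,U)$, if the walk reaches $x$, then it follows $\gamma$. We denote by $t_0$ the time at which it completes $\gamma$.

\subsubsection{Bounds for the local times on the two sides of an edge}

Fix $a>0$ and $\eps_0<1$, and let $0\le b\le\eps_0a$. The constants in this part depend on $a$ and $\eps_0$, but not on $b$. Define
\[
\Phi(h)=\frac1a\Big(bh+\frac12\log h\Big),\quad h\ge1,\qquad\qquad \Psi=\Phi^{-1},
\]
and write $\Psi^N$ for the $N$th iterate of $\Psi$. The ratio $\Phi(h)/h$ is decreasing for $h\ge3$ and is at most $\eps_0+\log h/(2ah)$. Hence there are $\lambda>1$ and $y_0$ such that
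\begin{equation}\label{psi}
\Psi(y)\ge\lambda^2y\quad\text{and}\quad\Psi(sy)\ge s\Psi(y)\qquad\text{for all }y\ge y_0,\ s\ge1.
\end{equation}

An edge $e$ is a \textit{peak} at a given time if $M(e)\ge1$ and both of its neighbours have local time at most $\sqrt{\Phi(M(e))}$. Of the two neighbours of an edge $o$, the one on the same side of $o$ as the walk is the \textit{near} one, and the other is the \textit{far} one. They exchange roles at each crossing of $o$. Between two crossings the local time of the far neighbour does not change.

\begin{proposition}\label{bond}
For every $\delta\in(0,\log2]$ there is $m_0=m_0(a,\eps_0,\delta)$ with the following property. Let $o\ge2$ be an edge and let $t_0\le t$. Assume that
\begin{itemize}
\item[(i)] at time $t_0$ the far and near neighbours of $o$ have local times $u$ and $v$, with $u,v\ge m_0$ and $v\le\Psi(u)$;
\item[(ii)] each endpoint of $o$ is regular from the first odd index not used there before time $t_0$;
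\item[(iii)] both neighbours of $o$ are peaks at all times in $[t_0,t)$.
\end{itemize}
Let $N=M_t(o)-M_{t_0}(o)$. Then at time $t$,
\begin{equation}\label{farnear}
M(\mathrm{far})\ge\Psi^N(e^{-\delta}u),\qquad M(\mathrm{near})\le\Psi^{N+1}(e^{\delta}u).
\end{equation}
If $N\ge1$, then also $M(\mathrm{near})\ge\Psi^{N-1}(e^{-\delta}u)$.
\end{proposition}

\begin{proof}
The crossings of $o$ divide $[t_0,t]$ into periods. Consider a period in which the far local time is $B\ge m_0$, and at whose beginning the near local time is at most $\Psi(B)$. The value $l=M(o)$ is constant during the period.

Let the walk be at the near endpoint of $o$, let $H$ be the local time of the near neighbour, and let $l'$ be that of the next edge. The index is $k=H+l$, and the right-hand side of (\ref{step}) equals $aB-bH-al'+bl$. By (iii) we have $l,l'\le\sqrt{\Phi(H)}\le H$. Hence $\log H\le\log k\le\log H+1$, while $\log H\le2a\Phi(H)$. It follows that, for a constant $C_1$,
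\begin{itemize}
\item the walk does not cross $o$ if $\Phi(H)+C_1\sqrt{\Phi(H)}<B$, by (R1);
\item the walk crosses $o$ if $\Phi(H)-C_1\sqrt{\Phi(H)}>B$ and $k$ is one of the indices provided by (R2) for the relevant sign.
\end{itemize}

By the first statement, a crossing requires $H\ge\Psi(B-C_1\sqrt B)$. For $m_0$ large, the inequality in the second statement holds whenever $H\ge H^*:=\Psi(B+2C_1\sqrt B)$. Apply (R2) with $h=\lceil H^*\rceil+l$, which lies in $[B,2H^*]$. The indices at the near endpoint run through consecutive odd numbers, and the first of them in this period is at most $h$. So throughout the period the near local time is at most
\[
H^*+1+h/\log^2h\le H^*(1+3/\log^2B).
\]
Put $\eta(B)=4/\log^2B$. Using (\ref{psi}) and increasing $m_0$, we conclude that the near local time stays at most $\Psi(e^{\eta(B)}B)$ during the period, and that at the crossing which ends the period it is at least $\Psi(e^{-\eta(B)}B)\ge\lambda B$.

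Let $B_j$ be the far local time after the $j$th crossing, with $B_0=u$. The first period satisfies our assumptions by (i). The period after the $j$th crossing begins with near local time $B_{j-1}\le B_j$, so by induction every period satisfies them. Thus $B_j\ge\lambda^jm_0$, and $\sum_j\eta(B_j)\le\delta$ for $m_0$ large. Finally, (\ref{psi}) gives $s\Psi^j(y)\le\Psi^j(sy)$ for $s\ge1$ and $y\ge y_0$. This allows us to move all the factors $e^{\pm\eta(B_j)}$ into the innermost argument, which proves (\ref{farnear}). The last assertion holds because the near local time is at least $B_{N-1}$.
\end{proof}

\subsubsection{Traps}

We now take $\eps_0=1/2$ and $\delta=\log2$. Let $m$ be a large even integer, depending only on $a$. Define a sequence $(u_i)_{i\ge0}$ of period three by
\[
u_0=m,\qquad u_1=2\lceil e^{7am}\rceil,\qquad u_2=8m.
\]
For $b=0$ we have $\Psi(y)=e^{2ay}$, and so for $m$ large
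\begin{equation}\label{three}
3u_i<\Psi(u_{i+1}/2)\ \text{ for all }i,\qquad\qquad \Psi(3u_0)<u_1/2.
\end{equation}
By continuity there is $b_0\in(0,a/2]$ such that (\ref{three}) holds, with the same $(u_i)$, for all $b\in[0,b_0]$.

\begin{proposition}\label{trap}
There is $p=p(a)\in(0,1)$ such that the following holds for all $b\in[0,b_0]$ and $K\ge1$. For every interval of $12K+6$ positive sites there is an event of probability at least $p^K$, determined by the stacks at these sites, on which the walk visits no site to the right of the interval before time $\Psi^{2K}(m/2)$.
\end{proposition}

\begin{proof}
The sites of the interval are the endpoints of the edges $f\pm2i$, $0\le i\le3K+1$, where $f$ is its central edge. Call these edges \textit{heavy}. Call the edges $f\pm(2i-1)$, $1\le i\le3K+1$, \textit{light}. In both cases we refer to $i$ as the rank.

Let $\gamma$ be the following path. It goes from the left end of the interval to the right end, crossing each light edge once, the edge $f-2i$ exactly $u_i+1$ times for $i\ge0$, and the edge $f+2i$ exactly $u_i-1$ times for $i\ge1$. It then goes straight back to the right endpoint of $f$. Our event is $G(\gamma,u_1+1)$. The path has at most $C(a)K$ steps, and the first unused index at each site is at least $m$. So the event has probability at least $p^K$.

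Suppose that the event occurs and that the walk reaches the interval. At time $t_0$, a heavy edge of rank $i$ has local time $u_i$ or $u_i+1$. The light edges, and the two edges just outside the interval, have local time at most $2$. The far neighbour of a light edge of rank $i$ has rank $i$, and its near neighbour has rank $i-1$. By (\ref{three}), every light edge satisfies (i) and (ii) of Proposition \ref{bond}. Let $\tau$ be the first time after $t_0$ at which a light edge of rank $3K+1$ has been crossed again. The walk cannot leave the interval before $\tau$.

We claim that all heavy edges are peaks up to time $\tau$. This is true at time $t_0$. If it is true on $[t_0,t)$, then Proposition \ref{bond} applies at time $t$. A light edge that has been crossed $N$ times since $t_0$ has local time at most $N+2$. If $H$ is the local time of either of its neighbours, then $\Phi(H)\ge\Phi(m)\ge9$. For $N\ge2$ we also have
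\[
\Phi(H)\ge\Psi^{N-2}(m/2)\ge\lambda^{N-2}m/2\ge(N+2)^2.
\]
This proves the claim.

We may assume that $\tau<\infty$. Consider the half of the interval in which the walk is at time $\tau$, and let $N_i$ be the number of crossings of its light edge of rank $i$ between $t_0$ and $\tau$. Every $N_i$ is odd, and $N_{3K+1}=1$. At time $\tau$ and for $1\le i\le3K$, the heavy edge of rank $i$ is far for the light edge of rank $i+1$ and near for the light edge of rank $i$. Thus (\ref{farnear}) yields
\[
\Psi^{N_{i+1}}(u_{i+1}/2)\le\Psi^{N_i+1}(3u_i).
\]
By the first part of (\ref{three}) this gives $N_{i+1}<N_i+2$, that is, $N_{i+1}\le N_i$. If $3$ divides $i$, the second part gives $N_{i+1}<N_i$, that is, $N_{i+1}\le N_i-2$. Therefore $N_1\ge2K+1$. A last use of (\ref{farnear}) shows that $\tau\ge M_\tau(f)\ge\Psi^{2K+1}(u_1/2)\ge\Psi^{2K}(m/2)$.
\end{proof}

\subsection{Growth of the range on the whole line}\label{s:trapinf}

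\begin{proof}[Proof of Theorem \ref{slow}]
\textbf{Step 1: upper bounds.} Let $K_r=\lfloor\log r/(2\log(1/p))\rfloor$, so that $p^{K_r}\ge r^{-1/2}$. For large $r$, the set $\{1,\dots,r-1\}$ contains at least $r^{3/4}$ disjoint intervals of $12K_r+6$ sites. The corresponding events of Proposition \ref{trap} are independent, and the probability that none of them occurs is at most $\exp(-r^{1/4})$. By the Borel--Cantelli lemma and symmetry, almost surely for all large $r$,
\begin{equation}\label{hit}
R_n\ge r\quad\Longrightarrow\quad n\ge\Psi^{2K_r}(m/2).
\end{equation}
If $b=0$, then $\Psi^2(y)\ge e^y$ for $y\ge m/2$, so (\ref{hit}) gives $K_r\le\log^*n$. If $b>0$, then $\Psi(y)/y\to a/b$, so (\ref{hit}) gives $K_r\log(a/b)\le\log n$ for large $r$. Both upper bounds follow on taking $r=R_n$.

\textbf{Step 2: lower bounds.} Let $h_0$ be as in Lemma \ref{stacks} (b), fix $n\ge h_0$, and write $M=M_n$. We have $M(i)=0$ for $i\le-R_n$ and $\sum_iM(i)=n$. We bound the local times from left to right. Let $|x|\le R_n$.

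Suppose that $b>0$. If the walk has made no right step from $x$, then $M(x+1)\le1$. Otherwise, at the last such step,
\[
-2\log(2n)\le aM(x-1)+bM(x)-b\big(M(x+1)-2\big).
\]
In both cases $M(x+1)\le C(M(x-1)+M(x)+\log n)$. Hence $n\le C^{R_n}\log n$, which is the lower bound in (b).

Suppose that $b=0$, and put $h=h_0+R_n+\lceil e^{4aM(x-1)}\rceil$. At each visit to $x$ before time $n$ the quantity $D$ is at most $aM(x-1)\le\frac14\log h$. So each of the disjoint intervals $[3^jh,2\cdot3^jh]$, $j\ge0$, contains an index which, if reached before time $n$, produces a left step. There are at most $M(x)$ left steps from $x$, and therefore $M(x+1)\le2\cdot3^{M(x)}h+2$. The numbers $y_x=M(x-1)+M(x)+R_n+h_0$ thus satisfy $y_{x+1}\le e^{Cy_x}$. After $2R_n$ iterations we obtain $\log^*n\le CR_n+C\log^*h_0$, which is the lower bound in (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{nolimit}]
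If there were a continuous scaling limit $Z$, Lemma \ref{lamperti} would give $A_n=n^{\nu+o(1)}$ with $\nu>0$. Then Theorem \ref{slow} (a) would imply that $Z\equiv0$, a contradiction.
\end{proof}

\section{Scaling limits for general parameters}\label{s:limits}

Throughout this section $a>b>0$ are fixed and satisfy (\ref{nonres}). We write $\eps=b/a$ and $\rho=a/b$, and we use Proposition \ref{bond} with $\eps_0=\eps$.

\subsection{Analysis on finite blocks}\label{s:gatefin}

Let the odd integer $q$ and the number $\theta\in(0,1-\eps)$ be given by Lemma \ref{profile}. Let $m$ be a large odd integer, depending only on $a$ and $b$. Fix an integer $W\ge1$ and put
\[
J=4W+4,\qquad L=2q+6+2J.
\]
A \textit{block} consists of the edges $r,\dots,r+L$ and the sites $r+1,\dots,r+L-2$, for some $r\ge0$. In this subsection we subtract $r$ from all labels, and the words even and odd refer to the new labels. We single out the edges
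\[
e_j=q+3+2j\quad(0\le j\le J),\qquad o_j=e_j+1\quad(0\le j\le J-1).
\]
Let $z$ be the left endpoint of $e_1$, and let $z'$ be the right endpoint of $e_{J-1}$.

For $w\in\{1,\dots,W\}$ define
\[
d_j=\min\Big(\frac{j-1}2,\,2w\Big)\quad\text{for }1\le j\le J-3,\qquad d_0=d_{J-2}=d_{J-1}=d_J=0.
\]
Thus $d_j$ climbs from $0$ to $2w$ in steps of at most $1/2$, and then falls back to $0$ in a single step.

Let $\gamma_w$ be the path from site $1$ to site $L-2$ which crosses each odd edge on its way once, and each even edge $m$ times, except that the number of crossings of $e_j$ is the least odd integer not smaller than $m\rho^{d_j}$. We call
\[
G_w=G\big(\gamma_w,\lceil m\rho^{2W}\rceil+2\big)
\]
the event that the block is a \textit{gate with label} $w$. It has positive probability. Since $d_0=d_1=d_{J-1}=d_J=0$, the conditions that it imposes at the sites $x\le z$ and $x\ge z'$ do not depend on $w$.

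For the rest of this subsection we assume that $G_w$ occurs and that the walk reaches the block. We assume nothing about the stacks outside the block. For times $t\ge t_0$, let $N_j=M_t(o_j)-1$ be the number of crossings of $o_j$ since $t_0$.

\subsubsection{Bounds for the local times in a gate}

We first show that the walk cannot erode the pattern from outside. Let $(p_i)_{0\le i\le L}$ be the profile given by Lemma \ref{profile}.

\begin{lemma}\label{barrier}
At all times $t\ge t_0$, every odd edge $o$ and even edge $e$ that are neighbours in $[1,L-1]$ satisfy
\begin{equation}\label{ratio}
M(o)\le\frac{p_o}{p_e}M(e)+2.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that all the inequalities (\ref{ratio}) hold at some time $t\ge t_0$, that the walk is then at the common endpoint of $e$ and $o$, and that $M(o)>p_oM(e)/p_e$. We show that it crosses $e$.

Put $s=M(e)/p_e$, and let $o',e,o,e'$ be consecutive. By (\ref{ratio}),
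\[
M(o')\le sp_{o'}+2,\qquad M(e')\ge\frac{p_{e'}}{p_o}\big(M(o)-2\big)\ge sp_{e'}-C.
\]
The second bound is also true if $e'\in\{0,L\}$, because then $p_{e'}=0$. So the right-hand side of (\ref{step}) is at least
\[
as\big(p_{e'}-p_{o'}+\eps(p_o-p_e)\big)-C\ge cs-C,
\]
by (\ref{strict}). The index is at most $Cs$, so $\zeta\le\log(Cs)$ by (R1). These constants depend only on $a$ and $b$, and $s\ge cm$. For $m$ large the walk therefore crosses $e$.

The lemma now follows by induction on time. If the walk has not crossed $o$ from the common endpoint of $e$ and $o$ since $t_0$, then $M(o)\le2$. Otherwise $M(o)\le p_oM(e)/p_e$ held just before the last such crossing, and $M(o)$ has increased by at most $2$ since that moment.
\end{proof}

\begin{proposition}\label{levels}
For $0\le j\le J-1$ and at all times $t\ge t_0$, the far and near neighbours of $o_j$ satisfy
\begin{equation}\label{lev}
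M(\mathrm{far})\ge m\rho^{\,d_j+N_j-1/5},\qquad M(\mathrm{near})\le m\rho^{\,d_j+N_j+6/5}.
\end{equation}
\end{proposition}

\begin{proof}
Let $o\in[q+2,L-q-2]$ be odd, and suppose that after $t_0$ the walk crosses $o$ from the side of $e$ to the side of $e'$. The profile equals $1$ on the even edges and $\theta$ on the odd edges of $[q,L-q]$. Hence (\ref{step}), (\ref{ratio}) and (R1) give
\[
M(e')\le(\eps+\theta)M(e)+C\log M(e)\le M(e)/\mu,\qquad \mu:=\frac2{1+\eps+\theta}>1.
\]
So each crossing multiplies the far local time by at least $\mu$. After $N$ crossings we have $M(o)=N+1$, while both neighbours of $o$ have local time at least $\mu^{N-1}m$. Since $\Phi(h)\ge\eps h$, the edges $e_0,\dots,e_J$ are peaks at all times $t\ge t_0$, provided $m$ is large.

Choose $\delta\le\log2$ with $e^{2\delta}\le\rho^{1/5}$. The identity $\Psi(y)=\rho y-\frac1{2b}\log\Psi(y)$, together with (\ref{psi}), shows that for $m$ large
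\[
e^{-\delta}\rho^Ny\le\Psi^N(y)\le\rho^Ny\qquad\text{for all }y\ge m/2,\ N\ge0.
\]
At time $t_0$ the far neighbour of $o_j$ is $e_j$, whose local time lies in $[m\rho^{d_j},e^\delta m\rho^{d_j}]$. Condition (i) of Proposition \ref{bond} holds because $d_{j+1}\le d_j+1/2$. Thus (\ref{lev}) follows from (\ref{farnear}).
\end{proof}

We will use the following consequence. Let $1\le j\le J-1$ and $\{i,i'\}=\{j-1,j\}$, and suppose that $o_i$ separates the walk from $e_j$. Then $e_j$ is far for $o_i$ and near for $o_{i'}$, and the walk is on the same side of both these edges. Therefore
\begin{equation}\label{compare}
N_i-N_{i'}\ \text{ is even}\qquad\text{and}\qquad N_i-N_{i'}\le d_{i'}-d_i+\tfrac75.
\end{equation}

\subsubsection{Decoupling of the two sides of a gate}

The label of a gate fixes the difference between the numbers of crossings at its two ends.

\begin{lemma}\label{shift}
If $t\ge t_0$ and $X_t<z$, then $N_{J-1}=N_0+2w$.
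\end{lemma}

\begin{proof}
Let $1\le j\le J-1$. Apply (\ref{compare}) at time $t$ with $i=j-1$. Apply it also with $i=j$ just before the last crossing of $o_j$. At that moment $N_j$ was one less than at time $t$, and $N_{j-1}$ was at least one less. Together these show that, at time $t$,
\[
\big|N_j-N_{j-1}-(d_{j-1}-d_j)\big|\le\tfrac75 .
\]
Since $N_j-N_{j-1}$ is even, it equals $2w$ for $j=J-2$, and it equals $0$ for every other $j$.
\end{proof}

We next show that the label has no other effect outside $(z,z')$. We define two auxiliary walks, which use the same stacks and the same rule as $X$, with the following changes.
\begin{itemize}
\item The \textit{left walk} starts where $X$ does. When it is at $z$, it uses the value $M(o_0)+1$ in place of $M(o_1)$. After a right step from $z$, it steps back at once.
\item The \textit{right walk} starts at $z'$, with local time $1$ on $e_{J-1}$ and $0$ on the edges to the right of $z'$. When it is at $z'$, it uses the value $M(o_{J-1})+1$ in place of $M(o_{J-2})$. After a left step from $z'$, it steps back at once.
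\end{itemize}
The left walk is a function of the stacks at the sites $x\le z$, and the right walk is a function of the stacks at the sites $x\ge z'$. Neither function involves $w$.

\begin{lemma}\label{auto}
The successive positions of $X$ in $(-\infty,z]$ form an initial segment, finite or infinite, of the successive positions of the left walk in that set. The same holds for $[z',\infty)$ and the right walk.
\end{lemma}

\begin{proof}
A step from a site $x\le z$ depends only on the edges up to $o_1=z+2$, and $o_1$ matters only if $x=z$. The local times of the other relevant edges are determined by the earlier positions in $(-\infty,z]$. So it suffices to show that replacing $M(o_1)$ by $M(o_0)+1$ changes no step of $X$ from $z$. Before $t_0$ these steps are forced under either rule, by the definition of $G_w$.

Let $X_t=z$ with $t\ge t_0$. Then $N_0$ is even and $N_1$ is odd. Applying (\ref{compare}) just before the last crossing of $o_1$ gives $N_1\le N_0+1$. If equality holds, there is nothing to prove. Otherwise $N_1\le N_0-1$. As $e_1$ is near for $o_1$ and $e_0$ is far for $o_0$, (\ref{lev}) gives
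\[
M(e_1)\le m\rho^{N_0+1/5}\le\rho^{2/5}M(e_0).
\]
With either value for $M(o_1)$ we then have
\[
D_t\ge a(1-\rho^{-3/5})M(e_0)-a\big(M(o_0)+1\big).
\]
Since $e_0$ is a peak, this is at least $cM(e_0)$. The stack variable is at most $\log(CM(e_0))$ by (R1). For $m$ large, both rules therefore give a right step.

At $z'$ the same argument applies, with $e_J,o_{J-1},e_{J-1},o_{J-2}$ in the roles of $e_0,o_0,e_1,o_1$ and with left and right exchanged. It uses $d_{J-2}=d_{J-1}=0$. The inequality $N_{J-2}\le N_{J-1}+1$ is trivial if $N_{J-2}=0$, and otherwise follows from (\ref{compare}) as above.
\end{proof}

\subsection{Scaling limits on the whole line}\label{s:gateinf}

We return to the original labels. Fix $W$, and let $\pi_W=\min_w\PP(G_w)>0$. As measures on the stacks of one block,
\[
\PP\ \ge\ \frac{\pi_W}W\sum_{w=1}^W\PP(\,\cdot\mid G_w).
\]
We can therefore sample these stacks as follows. With probability $\pi_W$ we \textit{mark} the block, choose $w$ uniformly, and sample from $\PP(\,\cdot\mid G_w)$. Otherwise we sample from the normalized remainder.

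Given $r\ge0$, do this independently for the blocks that start at $r,r+L,r+2L,\dots$. Call the first marked block \textit{the gate after} $r$, and let $z$, $z'$ and $w$ refer to it. Since each $G_w$ is a product event over the sites, we have the following.
\begin{itemize}
\item[(P1)] The law of $(z-r,z'-r)$ does not depend on $r$.
\item[(P2)] Given $z$, $z'$ and the stacks at all sites outside $(z,z')$, the label $w$ is uniform on $\{1,\dots,W\}$.
\item[(P3)] The right walk, translated by $-z'$, has a law that does not depend on $r$, and it is independent of the stacks at the sites $x\le r$.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{logedges}]
The marked blocks have positive density. If $m\ge\rho^{1/5}$, then (\ref{lev}) shows that the edge $o_0$ of a marked block satisfies $\rho^{M_n(o_0)-1}\le n$ for $n\ge t_0$. Before that time, or if the block is never reached, $M_n(o_0)\le1$. The negative half-line follows by symmetry.
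\end{proof}

For the gate after $r$, define the two clocks
\[
\alpha_t=\#\{k\le t:X_k<z\},\qquad\beta_t=\#\{k\le t:X_k>z'\}.
\]
The next estimate says that the walk is unlikely to be back on the left after spending a time of prescribed order on the right.

\begin{lemma}\label{anti}
Let $s\ge1$ be an integer, and let $(r_j)$ and $(n_j)$ be arbitrary sequences of non-negative integers. Using the gate after $r_j$, let $E_j$ be the event that there is a time $t$ with
\[
X_t<z,\qquad\alpha_t=n_j,\qquad2^{j-s}\le\beta_t\le2^{j+s}.
\]
Then
\[
\liminf_{j\to\infty}\PP(E_j)\le\frac{(2s+1)\log2}{W\log\rho}.
\]
\end{lemma}

\begin{proof}
For odd $N\ge1$, let $T(N)$ be the number of visits of the right walk to $(z',\infty)$ before its local time on $o_{J-1}$ reaches $N+1$. Put $T(N)=\infty$ if this never happens. Let
\[
\mathcal U_j=\big\{N:\ 2^{j-s}\le T(N)\le2^{j+s}\ \text{ and }\ T(N)\ge\rho^N\big\}.
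\]

Suppose that $E_j$ occurs, with time $t$. Then $t>t_0$, because $\beta_t>0$ and $X_t<z$. By Lemma \ref{auto}, the value of $N_0$ at time $t$ is a number $N^*$ determined by the left walk and $n_j$. By Lemmas \ref{shift} and \ref{auto}, $\beta_t=T(N^*+2w)$. Both endpoints of $e_J$ lie to the right of $z'$, and $e_J$ is far for $o_{J-1}$, so (\ref{lev}) gives
\[
\beta_t\ge M_t(e_J)\ge\rho^{N^*+2w}.
\]
Hence $N^*+2w\in\mathcal U_j$. By (P2) we obtain $\PP(E_j)\le\EE|\mathcal U_j|/W$.

By (P3), $\EE|\mathcal U_j|$ does not depend on $r_j$, so we may compute all these expectations with one and the same right walk. Each $N$ belongs to at most $2s+1$ of the sets $\mathcal U_j$, and $N\in\mathcal U_j$ implies $\rho^N\le2^{j+s}$. Consequently
\[
\sum_{j=1}^I\EE|\mathcal U_j|\le(2s+1)(I+s)\frac{\log2}{\log\rho}\qquad\text{for all }I\ge1,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
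\textbf{Step 1: monotonicity.} Let $Z$ be a scaling limit. For all but countably many $x>0$,
\begin{equation}\label{notime}
\Leb\{t:Z_t=x\}=0\quad\text{almost surely}.
\end{equation}
Fix such an $x$, and put
\[
\alpha(t)=\Leb\{u\le t:Z_u<x\},\qquad\beta(t)=\Leb\{u\le t:Z_u>x\}.
\]
Suppose that with positive probability there are $t_1<t_2$ with $Z_{t_1}>x>Z_{t_2}$. By right continuity, $\beta(t_2)>0$ and $\alpha$ is strictly increasing just after $t_2$. Hence there are positive rationals $t'<t''$ and $y$, and an integer $s\ge1$, such that
\[
\chi:=\PP\big(\alpha(t')<y<\alpha(t''),\ \ 2^{-s}<\beta(t')\le\beta(t'')<2^s\big)>0.
\]

Fix $W$, and take $r_j=\lceil xA_{2^j}\rceil$ and $n_j=\lfloor2^jy\rfloor$. By (P1), both $z/A_{2^j}$ and $z'/A_{2^j}$ tend to $x$ in probability. By (\ref{notime}) and the continuous mapping theorem, $2^{-j}(\alpha_{\lfloor2^jt\rfloor},\beta_{\lfloor2^jt\rfloor})$ converges in law to $(\alpha(t),\beta(t))$, jointly for $t=t'$ and $t=t''$. The clock $\alpha_t$ increases in unit steps, and only at times when $X_t<z$. Thus $\liminf_j\PP(E_j)\ge\chi$. For $W$ large this contradicts Lemma \ref{anti}.

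Letting $x$ run through a countable dense set, we find that $\max(Z,0)$ is almost surely non-decreasing. By symmetry, so is $\max(-Z,0)$. One of the two must then vanish identically, and (a) follows.

\textbf{Step 2: passage times.} Let $Z$ be a continuous scaling limit. By Lemma \ref{lamperti} it is self-similar with an index $\nu>0$. In particular (\ref{notime}) holds for every $x>0$.

Put $S_x=\inf\{t:Z_t>x\}$ for $x>0$. Then $S_x$ has the law of $x^{1/\nu}S_1$. The events $\{S_x<\infty\}$ are nested and have the same probability, so they coincide almost surely with a single event $\Omega_+$. By symmetry $\PP(\Omega_+)>0$. On $\Omega_+$ we have $S_x\to0$ as $x\downarrow0$.

Let $S^n_x=n^{-1}\inf\{k:X_k=\lceil xA_n\rceil\}$. Since $Z$ is monotone and satisfies (\ref{notime}), any finite family of the $S^n_x$ converges in law in $[0,\infty]$, jointly with $Z^n$, to the corresponding $S_x$.

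\textbf{Step 3: independent increments.} Fix $x,y>0$. Take $W=1$ and consider the gate after $\lceil xA_n\rceil$. Let $n\sigma_n$ be the number of visits of the right walk to $(z',\infty)$ before it reaches $z'+\lceil yA_n\rceil$. By (P3), the law of $\sigma_n$ does not depend on $x$, and $\sigma_n$ is independent of $(S^n_u)_{u\le x}$.

On $\Omega_+$, the process $Z$ spends no time in $(-\infty,x]$ after $S_x$. By (P1) and Lemma \ref{auto}, it follows that for every $t<\infty$,
\[
\big(S^n_{x+y}-S^n_x-\sigma_n\big)\,1_{\{S^n_x\le t\}}\longrightarrow0\quad\text{in probability}.
\]
Let $n\to\infty$ and then $t\to\infty$. We find that under $\PP(\,\cdot\mid\Omega_+)$ the increment $S_{x+y}-S_x$ is independent of $(S_u)_{u\le x}$. Its law is the limit of the laws of $\sigma_n$, and so does not depend on $x$.

Thus $S$ is a subordinator under $\PP(\,\cdot\mid\Omega_+)$. It is not identically zero, because $Z$ is continuous. Self-similarity forces its Laplace exponent to be $c\lambda^\nu$, and concavity of Laplace exponents gives $\nu\le1$. On $\Omega_+$ we have $Z_t=\inf\{x:S_x>t\}$. The event on which $Z$ takes negative values is symmetric to $\Omega_+$, and outside these two events $Z\equiv0$. This proves (b).
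\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{stacks}
\begin{itemize}
\item[(a)] The probability that a given site is regular from $k_0$ tends to $1$ as $k_0\to\infty$.
\item[(b)] Almost surely there is an integer $h_0\ge3$ with the following property. For all $x\in\Z$ and all integers $h\ge h_0+|x|$, we have $|\xi(x,k)|\le2\log h$ for every $k\le h$, and $[h,2h]$ contains indices $k$ of both parities with $\xi(x,k)\ge\frac14\log h$.
\end{itemize}
\end{lemma}

\begin{proof}
The variables $\xi$ are symmetric, and $\frac12e^{-2y}\le\PP(\xi\ge y)\le e^{-2y}$ for $y\ge0$. So the condition in (R1) fails at $k$ with probability at most $2k^{-1}e^{-2\sqrt{\log k}}$. The condition in (R2) fails at a large $h$ with probability at most $2\exp(-ce^{2\sqrt{\log h}}/\log^2h)$. Both bounds are summable, which gives (a).

For a given $h$, the probability that one of the conditions in (b) fails at some $|x|\le h$ is at most $Ch^{-2}+Che^{-c\sqrt h}$. Hence (b) follows from the Borel--Cantelli lemma.
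\end{proof}

The next lemma perturbs a trigonometric profile for which the drift vanishes. Such profiles were used in \cite{ETW2} to describe the stuck phase.

\begin{lemma}\label{profile}
Let $\eps=b/a\in(0,1)$ satisfy (\ref{nonres}). There are an odd integer $q\ge3$, a number $\theta\in(0,1-\eps)$ and positive numbers $p_1,\dots,p_{q-1}$ with the following property. For even $L\ge2q+4$, extend these numbers to $(p_i)_{0\le i\le L}$ by setting $p_0=0$, $p_{L-i}=p_i$, and
\[
p_i=1\ \text{ for even }i\in[q,L-q],\qquad p_i=\theta\ \text{ for odd }i\in[q,L-q].
\]
Then for any four consecutive integers $o',e,o,e'$ in $[0,L]$, listed in either direction and with $e$ even,
\begin{equation}\label{strict}
p_{e'}-p_{o'}+\eps(p_o-p_e)>0.
\end{equation}
\end{lemma}

\begin{proof}
Define $\kappa\in(0,\pi/3)$ by $2\cos\kappa=1+\eps$. By (\ref{nonres}) there is an odd $q\ge3$ with $\pi/(q+2)<\kappa<\pi/q$. For $\eta\ge0$ and $0\le i\le q+2$ let
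\[
g_i=\frac{\sin(\kappa(i-q/2))}{\sin(\kappa q/2)}+\eta\Big(1-\frac{\cos(\kappa(i-q/2))}{\cos(\kappa q/2)}\Big),\qquad P_i=1+(-1)^ig_i.
\]
Then $P_0=P_q=0$. For the sequence $P$, the left-hand side of (\ref{strict}) equals $g_{e'}+g_{o'}-\eps(g_o+g_e)$. The trigonometric terms contribute nothing to it, because $\cos(3\kappa/2)=\eps\cos(\kappa/2)$. Its value is therefore $2\eta(1-\eps)$.

For $\eta=0$ we have $|g_i|<1$ when $0<i<q$, since $\kappa q/2<\pi/2$. Moreover $\kappa(q/2+1)\in(\pi/2,\pi)$, which gives $g_{q+1}>0$ and $g_{q+2}<g_q=1$. Hence we can fix $\eta>0$ so small that $P_1,\dots,P_{q-1},P_{q+1},P_{q+2}$ are all positive.

Now replace $P_{q+2}$ by $0$. Within $[0,q+2]$ this entry occurs only in the role of $o'$, so the inequalities remain true. Divide by $P_{q+1}$, and extend the sequence as in the statement, with $\theta=0$. For four consecutive integers in $[q,L-q]$ the left-hand side of (\ref{strict}) is $1-\eps$. All other quadruples lie in $[0,q+2]$ or in its mirror image. Thus (\ref{strict}) holds for $\theta=0$. It consists of finitely many distinct strict inequalities, which do not depend on $L$, so it also holds for small $\theta>0$.
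\end{proof}

The last lemma is Lamperti's theorem \cite{L}, in the form that we need.

\begin{lemma}\label{lamperti}
If $Z$ is a continuous scaling limit with normalization $(A_n)$, then there is $\nu>0$ such that $A_n=n^{\nu+o(1)}$, and $(Z_{st})_{t\ge0}$ has the law of $s^\nu Z$ for every $s>0$.
\end{lemma}

\begin{proof}
The processes $t\mapsto X_{\lfloor\lfloor sn\rfloor t\rfloor}$ converge in law to $Z$ when divided by $A_{\lfloor sn\rfloor}$, and to $(Z_{st})_{t\ge0}$ when divided by $A_n$. Neither limit is almost surely zero. Hence $A_{\lfloor sn\rfloor}/A_n$ converges to the unique $\psi(s)\in(0,\infty)$ for which $(Z_{st})_{t\ge0}$ has the law of $\psi(s)Z$. So $(A_n)$ is regularly varying, and $\psi(s)=s^\nu$ for some real $\nu$. As $s\to0$, the process $(Z_{st})_{t\ge0}$ tends to $0$ locally uniformly, which forces $\nu>0$.
\end{proof}

\end{document}
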